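\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\LL{\mathbb{L}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\one{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\dint{\textup{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OPT}{OPT}

\begin{document}

\title{\bfseries Splitting tessellations and the approximability\\ of explainable $k$-means}
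\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explainable $k$-means asks for the cheapest partition of a data set by a decision tree with $k$ leaves and axis-parallel tests. It is shown that approximating this problem within the factor $k/7$ is NP-hard. The previous hardness bound was logarithmic, and the new one is optimal up to a factor $O(\log\log k)$. This answers a question of Gupta, Pittu, Svensson and Yuan. If an algorithm may use $(1+\delta)k$ leaves, for a small fixed $\delta>0$, the best ratio achievable in polynomial time is shown to have the exact order $\delta^{-1}\log^2k$, unless $\mathrm{NP}\subset\mathrm{BPP}$. The optimal algorithm is a splitting tessellation process driven by random slabs. It is analysed through its generator and Crofton-type formulas for the squared Euclidean distance, and it removes the factor $\log\log k$ from a bound of Makarychev and Shan.
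\end{abstract}

\tableofcontents

\section{Introduction}

The clusters of an optimal $k$-means solution are Voronoi cells, and membership in such a cell may depend on all coordinates of a point. Dasgupta, Frost, Moshkovitz and Rashtchian \cite{DFMR} therefore proposed to admit only partitions given by a decision tree with $k$ leaves, each test of which compares one coordinate with a threshold. Most of the subsequent work concerns the \emph{price of explainability}, the worst-case ratio between the costs of the best tree and the best unrestricted clustering, see \cite{CH,EMN,GJPS,GPSY,MS21}. For $k$-means, a lower bound of order $k$ is given in \cite{EMN,GJPS}, and an efficient algorithm with ratio $O(k\log\log k)$ in \cite{GPSY}. With $(1+\delta)k$ leaves the ratio drops to $O(\delta^{-1}\log^2k\log\log k)$, and it cannot be of smaller order than $\delta^{-1}\log^2k$, see \cite{MS22}.

\medskip

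These lower bounds come from data sets for which no good tree exists. They do not tell us whether a good tree can be found when there is one. This question was raised in \cite{BFGLPS,Laber}, where the problem is shown to be NP-hard and APX-hard. Gupta, Pittu, Svensson and Yuan \cite{GPSY} proved that the best tree cannot be approximated within $(\frac12-o(1))\log k$ unless $\mathrm P=\mathrm{NP}$. For $k$-medians this is the right order. For $k$-means they left it as an open problem whether there are approximation algorithms that do significantly better than the price of explainability. To our knowledge, the gap between $\log k$ and $k\log\log k$ has not been narrowed since.

We show that the answer is no: approximation within $k/7$ is NP-hard. The answer remains negative for algorithms with $(1+\delta)k$ leaves, and for these we determine the approximation threshold up to an absolute constant. It is $\delta^{-1}\log^2k$. Both the algorithm and the hardness result needed for this are new.

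\medskip

Our algorithm adapts the method by which Hug and Th\"ale \cite{HT} study splitting tessellations of the sphere. They treat recursive cell division as a Markov jump process, attach martingales to sums over its cells, and evaluate the generator by integral geometry. The underlying Euclidean model is due to Nagel and Wei\ss{} \cite{NW}, its axis-parallel version is the Mondrian process \cite{RT}, and division rules depending on the cell appear in \cite{GST}. Since Crofton's formula for hyperplanes measures distances, and we need squared distances, we replace hyperplanes by slabs. Starting from a set $U$ of $k$ centres, the construction runs as follows.
\begin{description}
\item[1.\ Initiation] There is one cell, the whole space, and all centres are its candidates.
\item[2.\ Recursion] Each cell with at least two candidates waits for a random slab that separates two of them and is thin compared with its distance from their median. The cell is cut along the middle of the slab. Candidates inside the slab are passed to both parts, and the others to the part on their side.
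\item[3.\ Guarding] At geometrically spaced times, a few outlying candidates of each cell receive a central candidate as a guard.
\item[4.\ Termination] A cell with a single candidate is shared between this candidate and its guards by a small tree.
\end{description}
Cutting relative to a median and copying the centres near a cut are ideas of Makarychev and Shan \cite{MS22}. So is the use of a fallback centre for a point that has lost its own \cite{MS21,MS22}. Exponential clocks were applied to explainable $k$-medians in \cite{GPSY}. The guards are the ingredient that saves the factor $\log\log k$.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} contains the integral geometry of slabs and the definition of the process. In Section \ref{sec:leaves} a supermartingale bounds the number of leaves. In Section \ref{sec:cost} we follow the cell of one point and bound its cost (Theorem \ref{thm:cost} and Corollary \ref{cor:alg}). Section \ref{sec:hard} contains the hardness results (Theorems \ref{thm:hard1} and \ref{thm:hard2}). Their proofs follow cells through an arbitrary sequence of splits, use no martingales, and can be read directly after Section \ref{sec:trees}. Upper and lower bounds are compared in Section \ref{sec:comp}.

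\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|$ is the Euclidean norm, $\log$ is the natural logarithm, and $C$ denotes absolute constants whose value may change. The dimension $d$ and the number $k\ge2$ are part of the input.

\subsection{Threshold trees and their cost}\label{sec:trees}

A \emph{threshold tree} $T$ is a finite rooted binary tree in which each inner node carries a test $y_i\le\xi$. A point $y\in\RR^d$ moves to the lower child if it passes the test, and to the upper child otherwise. The points reaching a node form its \emph{cell}. We write $|T|$ for the number of leaves.

Data sets are finite multisets, as in \cite{GPSY}. The cost of points $x_1,\dots,x_j$ is
\begin{equation}\label{eq:var}
\min_{z\in\RR^d}\sum_{l=1}^j\|x_l-z\|^2=\frac1j\sum_{l<l'}\|x_l-x_{l'}\|^2\,,
\end{equation}
and it does not decrease when points are added. For a data set $X$, let $\cost(X,T)$ be the sum over the leaves of $T$ of the cost of the data points in the leaf, and put
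\[
\OPT_k(X):=\min\{\cost(X,T):|T|\le k\}\,.
\]
An algorithm has \emph{ratio $\rho$ with $k'$ leaves} if, with probability at least $2/3$, it returns a tree with $|T|\le k'$ and $\cost(X,T)\le\rho\OPT_k(X)$.

If the leaves of $T$ are labelled by points of $\RR^d$, we write $T(x)$ for the label reached by $x$. Then $\cost(X,T)\le\sum_{x\in X}\|x-T(x)\|^2$.

\subsection{Integral geometry of slabs}

A \emph{slab} is a triple $S=(i,\xi,h)\in\{1,\dots,d\}\times\RR\times(0,\infty)$. On the space of slabs let $\nu$ be the product of counting measure and Lebesgue measure. A slab determines the test $y_i\le\xi$ and two overlapping half-spaces
\[
S^-:=\{y:y_i\le\xi+h\}\,,\qquad S^+:=\{y:y_i\ge\xi-h\}\,.
\]
For $x\in\RR^d$ put $S^x:=S^-$ if $x_i\le\xi$, and $S^x:=S^+$ otherwise. Let $\SS\langle a|b\rangle$ be the set of slabs for which $[\xi-h,\xi+h]$ lies strictly between $a_i$ and $b_i$. For a finite set $V$, points $x,u,m$ and a parameter $\eps\in(0,1/2]$ we define
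\[
\SS[V]:=\bigcup_{a,b\in V}\SS\langle a|b\rangle\,,\qquad
\LL(x,u):=\{S:u\notin S^x\}\,,\qquad
\SS_m:=\{S:h\le\eps|\xi-m_i|\}\,.
\]
The next lemma takes over the role of Crofton's formula.

\begin{lemma}\label{lem:crofton}
For all $a,b,m,u,x\in\RR^d$,
\begin{align}
\nu(\SS\langle a|b\rangle)=\tfrac14\|a-b\|^2\,,\qquad \nu(\LL(x,u))&=\tfrac12\|x-u\|^2\,,\label{eq:c1}\\
\nu(\SS\langle a|b\rangle\cap\SS_m)&\ge\tfrac{\eps}{8}\|a-b\|^2\,,\label{eq:c2}\\
\nu(\{S\in\SS_m:b\in S^-\cap S^+\})&\le4\eps^2\|b-m\|^2\,.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat one coordinate $i$. In \eqref{eq:c1} the pairs $(\xi,h)$ fill a triangle with base $|a_i-b_i|$ and height $|a_i-b_i|/2$, and a triangle with base and height $|x_i-u_i|$, respectively.

For \eqref{eq:c2}, let $\xi$ lie between $a_i$ and $b_i$. Every $h<\eps\dist(\xi,\{a_i,b_i,m_i\})$ is allowed. The point $m_i$ divides the interval into pieces of lengths $l_1,l_2\ge0$, so the measure is at least $\eps(l_1^2+l_2^2)/4\ge\eps(a_i-b_i)^2/8$.

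In \eqref{eq:c3} we have $|\xi-b_i|\le h\le\eps(|b_i-m_i|+h)$. Hence $|\xi-b_i|\le h\le2\eps|b_i-m_i|$, which describes a triangle of area $4\eps^2(b_i-m_i)^2$.
\end{proof}

\subsection{Trees for short lists of centres}

The termination step needs a tree with constant ratio. It may have many leaves, since we shall rarely use it for more than one centre.

\begin{lemma}\label{lem:small}
Let $G\subset\RR^d$ have $g+1\ge2$ elements. There is a random threshold tree $T_G$ with labels in $G$ and at most $(4g)^{2g}$ leaves such that
\[
\bE\|x-T_G(x)\|^2\le50\dist(x,G)^2\,,\qquad x\in\RR^d\,.
\]
\end{lemma}

\begin{proof}
Put $q:=\lceil\log_2(g+1)\rceil$. The elements of $G$ collect strikes along each branch, and an element is alive as long as it has fewer than $q$ strikes. A node with one living element is a leaf and has this element as its label. At any other node, with living set $V$, draw $S$ from $\nu$ conditioned on $\SS[V]$ and apply its test. In the lower child the elements of $V\setminus S^-$ receive a strike, and in the upper child those of $V\setminus S^+$. In both children some living element is struck and some is spared. So the depth is at most $q(g+1)$, and there are at most $(2g+2)^{g+1}\le(4g)^{2g}$ leaves.

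Let $u\in G$ be nearest to $x$, put $\varrho:=\|x-u\|$, and fix $b\in G$ with $\|b-u\|>4\varrho$. Along the branch of $x$, and while $u$ and $b$ are alive, call a step relevant if $S\in\LL(x,u)\cup\SS\langle u|b\rangle$. By \eqref{eq:c1}, a relevant step strikes $u$ with conditional probability at most $p:=2\varrho^2/\|b-u\|^2<1/8$. If it does not strike $u$, it strikes $b$. Thus $T_G(x)=b$ requires that $q$ of the first $2q-1$ relevant steps strike $u$, and this has probability at most $(4p)^q$. Consequently,
\[
\|x-b\|^2\,\bP(T_G(x)=b)\le\tfrac{25}{16}\|b-u\|^2\cdot4p\cdot2^{1-q}=25\cdot2^{-q}\varrho^2\,.
\]
There are at most $2^q$ such $b$, and all other labels satisfy $\|x-b\|^2\le25\varrho^2$.
\end{proof}

If $G$ is a singleton, $T_G$ denotes the tree with one leaf.

\subsection{Marked cells and the splitting process}

Fix a set $U\subset\RR^d$ of $k$ centres and $\delta\in(0,1]$, and put
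\begin{equation}\label{eq:par}
\lambda:=\lceil\log_2k\rceil\,,\qquad\eps:=\frac{\delta}{1024\lambda}\,,\qquad K:=16\lambda^2\,,\qquad A:=\eps^{-3}\,,\qquad\kappa:=\frac8\eps\,\nu\,.
\end{equation}

A \emph{marked cell} $c$ consists of a box, a non-empty set $V(c)\subset U$ of \emph{candidates}, and for each candidate $b$ a weight $w(b)\ge1$ and a \emph{list} $G(b)\subset U$ containing $b$. Weights and lists belong to the cell, and candidates need not lie in the box. The total weight of the candidates is denoted by $W(c)$. The cell also carries a \emph{reference weight} $W'(c)\ge W(c)$.

Let $m=m(c)$ be the coordinatewise smallest weighted median of $V(c)$. Thus $m_i$ is the $i$th coordinate of a candidate, and the sets $\{b:b_i<m_i\}$ and $\{b:b_i>m_i\}$ have weight at most $W(c)/2$ each. The slabs in
\[
\SS[c]:=\SS[V(c)]\cap\SS_{m(c)}
\]
are called \emph{admissible}. Splitting $c$ by $S\in\SS[c]$ yields marked cells $c_S^-$ and $c_S^+$. Their boxes, which may be empty, are the lower and upper part of the box of $c$ under the test of $S$. Their candidate sets are $V(c)\cap S^-$ and $V(c)\cap S^+$, and all other marks are inherited. Both have fewer candidates than $c$.

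\begin{definition}\label{def:guard}
Let $c$ be a marked cell, $W:=W(c)$ and $W':=W'(c)$. For $f\in V(c)$ let $r(f)$ be the least $r\ge0$ with
\begin{equation}\label{eq:budget}
K\,w(\{b\in V(c):\|b-f\|>r\})\le\eps W\Big(1-\frac W{W'}\Big)\,.
\end{equation}
The \emph{guard step} selects, by a fixed rule, a candidate $f$ minimizing $r(f)$. For every candidate $b$ with $\|b-f\|>r(f)$ it adds $f$ to $G(b)$ and multiplies $w(b)$ by $K$. The new total weight then becomes the reference weight.
\end{definition}

Writing $\ell:=\log(W'/W)$, we see from \eqref{eq:budget} that the total weight after the guard step is at most
\begin{equation}\label{eq:growth}
W(1+\eps(1-e^{-\ell}))\le We^{\eps\ell}=W'e^{-(1-\eps)\ell}\,.
\end{equation}

\begin{definition}\label{def:process}
The \emph{splitting process} $(Y_t)_{t\ge0}$ takes values in the finite families of marked cells. It starts with the cell $\RR^d$, where $V=U$, $w(b)=1$, $G(b)=\{b\}$ and $W'=k$. Time is divided into consecutive \emph{rounds} $j=0,1,\dots$ of lengths $\tau_j:=2^j/(\diam U)^2$. Within a round the process is the Markov jump process with generator
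\[
(\mathcal Af)(Y)=\sum_{c\in Y}\int_{\SS[c]}\big[f\big((Y\setminus\{c\})\cup\{c_S^-,c_S^+\}\big)-f(Y)\big]\,\kappa(\dint S)\,.
\]
At the end of each round the guard step is applied to every cell.
\end{definition}

By \eqref{eq:c2}, a cell with two candidates $a\ne b$ splits at rate at least $\|a-b\|^2$. Hence, almost surely, after finitely many splits each cell has a single candidate $b$, and guard steps no longer change its list or weight. The splits define a threshold tree. We replace each of its leaves by an independent copy of the corresponding tree $T_{G(b)}$, and we denote the resulting labelled tree by $T$.

\subsection{The basic martingale}

There are never more than $2^k$ cells, so the jump rates are bounded. Dynkin's formula for such processes (see \cite[Proposition 14.13]{Davis}, and \cite[Section 2.4]{HT} for its use with sums over cells) gives the following statement.

\begin{proposition}\label{prop:dynkin}
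Let $\phi$ be a bounded measurable function of a marked cell. During a round that starts at time $t_0$, the process
\[
\sum_{c\in Y_t}\phi(c)-\int_{t_0}^t\sum_{c\in Y_s}\int_{\SS[c]}[\phi(c_S^-)+\phi(c_S^+)-\phi(c)]\,\kappa(\dint S)\,\dint s
\]
is a martingale with respect to the natural filtration $(\cF_t)_{t\ge0}$.
\end{proposition}

\section{The number of leaves}\label{sec:leaves}

The weight behaves like a valuation: $W(c_S^-)+W(c_S^+)-W(c)$ is the weight inside the slab. We shall see that a slightly larger power of $W$ has non-positive drift. Let $\Sigma$ be the final value of the non-decreasing process $\sum_{c\in Y_t}W(c)$.

\begin{theorem}\label{thm:leaves}
We have $|T|\le\Sigma$ and $\bP(\Sigma>(1+\delta)k)\le1/4$.
\end{theorem}

\begin{proof}
By \eqref{eq:growth}, no cell ever has weight larger than $k$. A candidate that has been guarded $g$ times has weight $K^g$, so $g\le\lambda$. Its list has at most $g+1$ elements, and by Lemma \ref{lem:small} its tree has at most $(4\lambda)^{2g}=K^g$ leaves. This proves $|T|\le\Sigma$.

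Put $\alpha:=64\eps\le1$ and $\phi(c):=W(c)^{1+\alpha}$. Fix a cell $c$ with weight $W$ and median $m$. For $S\in\SS[c]$, exactly one of $S^-,S^+$ does not contain $m$. Let $W_1(S)\le W/2$ be the weight in this half-space, and $W_0(S)$ the weight in $S^-\cap S^+$. The other half-space has weight $W-W_1+W_0\le W$. Since $2^{-\alpha}\le1-\alpha/2$,
\[
\phi(c_S^-)+\phi(c_S^+)-\phi(c)\le W^\alpha\big[2^{-\alpha}W_1+(W-W_1+W_0)-W\big]\le W^\alpha\Big[W_0-\frac\alpha2W_1\Big]\,.
\]
Let $\sigma:=\sum_{b\in V(c)}w(b)\|b-m\|^2$. For a candidate $b$, each slab in $\SS\langle m|b\rangle\cap\SS_m$ is admissible and counts $b$ in $W_1$. So \eqref{eq:c2} and \eqref{eq:c3} give
\[
\int_{\SS[c]}\Big[W_0-\frac\alpha2W_1\Big]\,\dint\nu\le4\eps^2\sigma-\frac\alpha2\cdot\frac\eps8\sigma=0\,.
\]

Now consider a cell of weight $W'$ at the start of a round. By Proposition \ref{prop:dynkin}, applied to the process started from this cell, its descendants just before the guard step satisfy $\bE\sum_cW(c)^{1+\alpha}\le(W')^{1+\alpha}$. As $\eps(1+2\alpha)\le\alpha$, we have
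\[
(We^{\eps\ell})^{1+2\alpha}\le W^{1+2\alpha}e^{\alpha\ell}=W^{1+\alpha}(W')^\alpha\,.
\]
In view of \eqref{eq:growth}, the expectation of $\sum_cW(c)^{1+2\alpha}$ therefore does not increase from the start of one round to the start of the next. Monotone convergence yields
\[
\bE\Sigma\le k^{1+2\alpha}\le ke^{\delta/8}\le(1+\delta/4)k\,.
\]
It remains to apply Markov's inequality to $\Sigma-k\ge0$.
\end{proof}

\section{The expected cost}\label{sec:cost}

This section is devoted to the following estimate, which holds for each point separately.

\begin{theorem}\label{thm:cost}
For every $x\in\RR^d$,
\[
\bE\|x-T(x)\|^2\le C\,\frac{\log k}{\delta}\Big(\log k+\log^2\frac1\delta\Big)\dist(x,U)^2\,.
\]
\end{theorem}

We first prove a rough bound that is valid from any starting state. It is then used to control what happens after $x$ has been separated from its nearest centre.

\subsection{The tagged cell}

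Start the process from an arbitrary marked cell $c$ at an arbitrary time $s$. Let $\Phi(x;c,s)$ be the expected squared distance from $x$ to the label it reaches in the resulting tree. This is defined whether or not $x$ lies in the box of $c$. Let $u\in V(c)$ be nearest to $x$ and put $\varrho:=\|x-u\|$.

Counting time from the start, we define the \emph{tagged cell} $c_t$. Initially it is $c$. When it is split by $S$, the tag moves to the part with candidate set $V(c_{t-})\cap S^x$, provided that $u\in S^x$. Otherwise $S\in\LL(x,u)$; we then speak of a \emph{loss} and move the tag to the other part. Thus $u$ is always a candidate of $c_t$, and $x$ follows the tag until the first loss.

For $b\in V(c)\setminus\{u\}$ let $\zeta_b$ be the time at which $b$ ceases to be a candidate of $c_t$. Any split by a slab in $\SS\langle u|b\rangle$ removes $b$, and by \eqref{eq:c2} such splits occur at rate at least $\|b-u\|^2$, whatever the current median is. Hence
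\begin{equation}\label{eq:life}
\bP(\zeta_b>t+t'\mid\cF_t)\le e^{-t'\|b-u\|^2}\,\one(\zeta_b>t)\,,\qquad t,t'\ge0\,.
\end{equation}
This is our counterpart of the exponential formula for the capacity functional in \cite[Section 3.2]{HT}. Assuming $|V(c)|\ge2$, put
\[
Z:=\max_{b\ne u}\|b-u\|^2\zeta_b\,,\qquad P_t:=\max_{b\in V(c_t)}\dist(u,G(b))\,,\qquad\theta_b:=\frac1{\max\{\varrho,\|b-u\|\}^2}\,,
\]
where the lists are those of $c_t$. The process $P_t$ is non-increasing. From $b\in G(b)$ and \eqref{eq:life} we get
\begin{equation}\label{eq:Z}
P_t^2\le Z/t\,,\qquad\bP(Z>y)\le ke^{-y}\,,\qquad\bE Z\le1+\log k\,,\qquad\bE Z^2\le(2+\log k)^2\,.
\end{equation}
Finally, let
\[
\Theta:=\max_{b\ne u}\int_0^{Z\theta_b}\min\{P_t^2,A/\theta_b\}\,\dint t\,.
\]

\begin{lemma}\label{lem:rough}
For all $x$, $c$ and $s$ we have $\Phi(x;c,s)\le A\varrho^2$. If $|V(c)|\ge2$, then also
\begin{equation}\label{eq:firstloss}
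\Phi(x;c,s)\le200\Big(1+\frac4\eps\,\bE\Theta\Big)\varrho^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|V(c)|$. For one candidate, Lemma \ref{lem:small} gives $\Phi\le50\varrho^2\le A\varrho^2$. Let $|V(c)|\ge2$.

\medskip
\textit{Step 1: The first loss.} If no loss occurs, $x$ reaches a final cell with candidate $u$, and its conditional expected cost is at most $50\varrho^2$. For $S\in\SS[c_{t-}]$ let $\Psi_t(S):=\Phi(x;c',s+t)$, where $c'$ is the part of $c_{t-}$ to which $S$ sends $x$. This is the conditional expected cost if the first loss is caused by $S$ at time $t$. Candidate sets only shrink and lists only grow, so Lemma \ref{lem:small} implies
\begin{equation}\label{eq:psi}
\Psi_t(S)\le50(\varrho+P_{t-})^2\,.
\end{equation}
This is at most $200\varrho^2$ if $P_{t-}\le\varrho$. In the remaining case we bound the contribution of the first loss by the sum over all losses. The splits of the tagged cell have intensity $\one(S\in\SS[c_{t-}])\,\kappa(\dint S)\,\dint t$, and therefore
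\begin{equation}\label{eq:comp}
\Phi(x;c,s)\le200\varrho^2+\int_{\LL(x,u)}\bE\int_0^\infty\one(S\in\SS[c_t],\,P_t>\varrho)\,\Psi_t(S)\,\dint t\,\kappa(\dint S)\,.
\end{equation}

\textit{Step 2: A fallback centre.} Fix $S\in\LL(x,u)$ and a realization of the process. We may assume that $V(c)\cap S^x\ne\emptyset$, for otherwise $S$ is never admissible. Let $b$ be an element of this set with the largest $\zeta_b$, and note that $b\ne u$.

Consider a time $t$ at which the tagged cell does not change and the indicator in \eqref{eq:comp} equals one. Then $V(c_t)\cap S^x$ is non-empty and hence contains $b$. The induction hypothesis gives $\Psi_t(S)\le A\|x-b\|^2\le4A/\theta_b$, and \eqref{eq:psi} gives $\Psi_t(S)\le200P_t^2$. Moreover, $t\|b-u\|^2\le Z$ and $t\varrho^2\le tP_t^2\le Z$, which means that $t\le Z\theta_b$. So the time integral in \eqref{eq:comp} is at most $200\,\Theta$. Since $\kappa(\LL(x,u))=4\varrho^2/\eps$, we obtain \eqref{eq:firstloss}.

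\medskip
\textit{Step 3: The rough bound.} By \eqref{eq:Z},
\begin{equation}\label{eq:crude}
\Theta\le\max_{b\ne u}\int_0^{Z\theta_b}\min\{Z/t,A/\theta_b\}\,\dint t=Z(1+\log A)\,.
\end{equation}
We have $\bE Z\le2\lambda\le1/(512\eps)$. The factor of $\varrho^2$ in \eqref{eq:firstloss} is thus at most $200+2\eps^{-2}(1+3\log(1/\eps))$. This is less than $A=\eps^{-3}$, because $\eps\le1/1024$.
\end{proof}

\subsection{The effect of the guards}

The estimate \eqref{eq:crude} pays about $\log k$ in each of about $\log A$ rounds. For fixed $\delta$ it reproduces the bound of \cite{MS22}. We now show that, thanks to the guards, the payment for a round is essentially the logarithmic loss of weight in the preceding round. These losses telescope.

From now on the process starts as in Definition \ref{def:process}. Let $r_j$ and $\ell_j$ be the values of $r(u)$ and $\ell$ in the guard step of the tagged cell at the end of round $j$.

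\begin{lemma}\label{lem:guard}
The following statements hold.
\begin{itemize}
\item[(i)] $P_t\le3r_j$ throughout round $j+1$.
\item[(ii)] $\sum_{j\ge0}\ell_j\le2\log k$.
\item[(iii)] Given the process up to the start of round $j$, the conditional expectation of $\exp(\tau_jr_j^2/2-\ell_j)$ is at most $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the candidate selected in the guard step. By \eqref{eq:budget}, the closed balls of radius $r(u)$ around $u$ and of radius $r(f)\le r(u)$ around $f$ each carry more than half of the weight. They intersect, so $\|u-f\|\le2r_j$. After the step each list contains a point within distance $r(f)$ of $f$. This proves (i).

Assertion (ii) follows from \eqref{eq:growth}, since the weight of the tagged cell starts at $k$ and is never less than one.

For (iii) we drop the index $j$ and condition on the start of the round. For $y\ge0$ consider the candidates $b$ of the tagged cell with $\tau\|b-u\|^2>y$. Let $H'(y)$ be their weight at the start of the round, and $H(y)$ their weight just before the guard step. Individual weights are constant during a round, so $\bE H(y)\le e^{-y}H'(y)$ by \eqref{eq:life}. With the convention $0/0=0$, the random variable
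\[
\Xi:=\frac12\int_0^\infty e^{y/2}\,\frac{H(y)}{H'(y)}\,\dint y
\]
thus satisfies $\bE\Xi\le1$. If $y<\tau r^2$, then \eqref{eq:budget} fails for the centre $u$ and the radius $\sqrt{y/\tau}$, that is,
\[
KH(y)>\eps e^{-\ell}(W'-W)\ge\eps e^{-\ell}(H'(y)-H(y))\,.
\]
Hence $H(y)/H'(y)\ge\eps e^{-\ell}/(2K)$ for these $y$. Integration gives $\Xi\ge\eps e^{-\ell}(e^{\tau r^2/2}-1)/(2K)$, and we conclude that
\[
\bE\exp(\tau r^2/2-\ell)\le1+2K/\eps\le A\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
We divide the integral in the definition of $\Theta$ at the points $\theta_b/A$ and $A\theta_b$. The first part is at most $1$. By \eqref{eq:Z}, the last part is at most $Z^2/A$, whose expectation is at most $1$. Round $0$ contributes at most $\tau_0(\diam U)^2=1$ to the middle part.

Let $I_b$ be the set of all $j\ge0$ such that round $j+1$ meets $[\theta_b/A,A\theta_b]$. This set is deterministic. The endpoints of each such round have ratio at least $2$, so $|I_b|\le L:=2\log_2A+2$. Lemma \ref{lem:guard} (i) and (ii) yield
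\[
\bE\Theta\le3+18\,\bE\max_{b\ne u}\sum_{j\in I_b}\tau_jr_j^2\le3+72\log k+36\,\bE\max_{b\ne u}R_b\,,\qquad R_b:=\sum_{j\in I_b}\Big(\frac{\tau_jr_j^2}2-\ell_j\Big)\,.
\]
Successive conditioning and Lemma \ref{lem:guard} (iii) show that $\bE e^{R_b}\le A^L$. By Jensen's inequality,
\[
\bE\max_{b\ne u}R_b\le\log\sum_{b\ne u}\bE e^{R_b}\le\log k+L\log A\,.
\]
Therefore $\bE\Theta\le C(\log k+\log^2(1/\eps))\le C(\log k+\log^2(1/\delta))$. Inserting this into \eqref{eq:firstloss} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:alg}
There is a randomized polynomial-time algorithm which, given $X$, $k$ and a rational $\delta\in(0,1]$, has ratio
\[
C\,\frac{\log k}\delta\Big(\log k+\log^2\frac1\delta\Big)
\]
with $(1+\delta)k$ leaves. The guarantee holds even relative to the best unrestricted clustering with $k$ centres.
\end{corollary}

\begin{proof}
Compute a set $U$ of $k$ distinct centres whose cost is within a constant factor of the unrestricted optimum, for instance by \cite{ANSW}. That optimum is at most $\OPT_k(X)$. Run the splitting process, and abort if the total weight exceeds $(1+\delta)k$. By Theorems \ref{thm:leaves} and \ref{thm:cost} and Markov's inequality, a run yields a tree with the asserted properties with probability at least $1/2$. We return the best result of several runs.

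A run has $O(k)$ splits, so its expected duration is $O(k/\min_{a\ne b}\|a-b\|^2)$, where $a,b\in U$. With high probability the number of rounds is thus polynomial in the input length. Only the positions of $\xi-h$, $\xi$ and $\xi+h$ among the coordinates of $X\cup U$ matter. This leaves polynomially many types of slabs, whose rates are explicit rational numbers. Hence a run can be simulated in polynomial time with negligible error.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

Both reductions start from well-separated clusters on which every tree is expensive. We add a \emph{key coordinate} that records the index of the cluster and would make a cheap tree available. We then add \emph{blocking points} that make tests of the key expensive. Removing them requires a solution of a set cover instance.

Such an instance consists of a set $\Omega$ with $N\ge1$ elements, subsets $F_1,\dots,F_M$ with union $\Omega$, and an integer $1\le s\le M$. It is NP-hard to decide whether $s$ of the sets cover $\Omega$. Covering problems have been used in hardness proofs for decision trees since \cite{HR}, and for explainable clustering in \cite{BFGLPS,GPSY}.

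\subsection{Trees with $k$ leaves}

\begin{theorem}\label{thm:hard1}
It is NP-hard to approximate $\OPT_k(X)$ within the factor $k/7$.
\end{theorem}

The geometric part of the construction is a variant of the example in \cite{GJPS}, and heavy points that reserve a leaf are also used in \cite{GPSY}.

\begin{proof}
\textit{Step 1: The data set.} Choose a prime $n$ between $100(M+N+s)$ and $200(M+N+s)$, and put $k:=n+s$ and $D:=n(n-1)$. We represent residues modulo $n$ by the integers of absolute value at most $(n-1)/2$. For a residue $a$ let $z_a\in\RR^D$ have the entries $\alpha a+\beta$ modulo $n$, indexed by the pairs of residues $(\alpha,\beta)$ with $\alpha\ne0$. In each coordinate, the vectors $z_a$ take every residue exactly once. For $a\ne b$, the pairs of corresponding entries of $z_a$ and $z_b$ run through all pairs of distinct residues. Writing $\one$ for the all-ones vector, we thus have
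\begin{equation}\label{eq:geom}
\langle z_a,\one\rangle=0\,,\qquad\langle z_a,z_b\rangle<0\,,\qquad\|z_a\|^2=\frac{D(n^2-1)}{12}\ge0.083\,n^4\,.
\end{equation}

A data point has $D$ \emph{geometric} coordinates, $Ms$ \emph{set} coordinates indexed by the pairs $(j,r)$ with $1\le j\le M$ and $1\le r\le s$, and one key coordinate. A \emph{pin} is a point of multiplicity $n^4$. The data set $X$ consists of the following $n+1$ groups.
\begin{itemize}
\item For each residue $a$ there is an \emph{ordinary group}. It has the pin $(z_a,0,a)$ and the two single points $(z_a\pm\frac12\one,0,a)$.
\item The \emph{lock group} has the $s$ pins $(0,\psi_r,0)$, where $\psi_r(j,r'):=\one(r'=r)$. For each $\omega\in\Omega$ it also has the two single blocking points $(0,\chi_\omega,\pm n)$, where $\chi_\omega(j,r):=\one(\omega\in F_j)$.
\end{itemize}
There are exactly $k$ pins, and $X$ has polynomial size. By \eqref{eq:geom}, points of different groups have squared distance at least $0.083\,n^4$.

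\medskip
\textit{Step 2: A cover gives a cheap tree.} Let $F_{j_1},\dots,F_{j_s}$ cover $\Omega$. Test the coordinates $(j_1,1),\dots,(j_s,s)$ with threshold $1/2$, always continuing in the lower child. The $r$th upper child becomes a leaf. It contains the $r$th pin of the lock group and otherwise only blocking points. After these tests only the ordinary groups remain, and $n-1$ tests of the key separate them. Using the pins as centres, we obtain
\[
\OPT_k(X)\le\frac{nD}2+2N(Ms+n^2)\le0.53\,n^3\,.
\]

\textit{Step 3: Without a cover every tree is expensive.} Suppose that no $s$ sets cover $\Omega$, and that $|T|\le k$ and $\cost(X,T)<0.08\,n^4$. Distinct pins have distance at least $1$, so by \eqref{eq:var} a leaf with two pins costs at least $n^4/2$. Hence each leaf contains exactly one pin. A leaf with a pin and a point of another group costs at least $0.083\,n^8/(n^4+1)>0.08\,n^4$. We conclude:
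\begin{itemize}
\item[$(*)$] The cell of each node contains a pin, and it contains a pin of every group that it meets.
\end{itemize}

Consider a node that is reached from the root by tests of set coordinates $(j_1,r_1),\dots,(j_t,r_t)$, $t\ge0$, always moving to the lower child. By $(*)$ their thresholds lie in $[0,1)$, so the node contains all ordinary groups. The upper child of the $l$th test contains a pin, which can only be $(0,\psi_{r_l},0)$. Thus $r_1,\dots,r_t$ are distinct and $t\le s$. Some $\omega$ is not covered by $F_{j_1},\dots,F_{j_t}$, and both of its blocking points reach the node.

The node contains several pins, so it is not a leaf, and its test has pins on both sides. If it tests a geometric coordinate, it separates the two single points of some ordinary group. This contradicts $(*)$, since that group has only one pin. If it tests the key, it separates the two blocking points of $\omega$, while all pins of the lock group have key $0$ and lie on one side. This again contradicts $(*)$. So the node tests a set coordinate, and its lower child is a node of the same kind. This cannot continue indefinitely, and therefore $\OPT_k(X)\ge0.08\,n^4$.

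Since $k\le1.01\,n$, the quotient of the bounds in Steps 3 and 2 exceeds $k/7$.
\end{proof}

\subsection{Trees with additional leaves}

The preceding proof depends on every leaf being reserved by a pin. To allow additional leaves we distribute the blocking points over the whole space.

\begin{theorem}\label{thm:hard2}
There are absolute constants $c_0,\delta_0>0$ with the following property. Let $\delta=\delta(k)$ be rational and computable in time polynomial in $k$, with $k^{-1/10}\le\delta\le\delta_0$ for large $k$. Unless $\mathrm{NP}\subset\mathrm{BPP}$, no randomized polynomial-time algorithm has ratio $c_0\delta^{-1}\log^2k$ with $(1+\delta)k$ leaves for all large $k$.
\end{theorem}

We use the following consequence of Trevisan's version \cite{Trevisan} of Feige's theorem \cite{Feige}. There is a constant $B$ such that, for instances with all $|F_j|\le B$, it is NP-hard to distinguish those having a cover by $s$ sets (\emph{positive} instances) from those having no cover by at most $29s$ sets (\emph{negative} instances). We may assume $s\ge N/B$, since otherwise the instance is not positive. In a negative instance,
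\begin{equation}\label{eq:uncovered}
\text{any family of at most $28s$ sets leaves at least $N/B$ elements uncovered,}
\end{equation}
because $s$ uncovered elements could be covered by $s$ further sets. The random grid points in the proof are modelled on the example of \cite{MS22}.

\begin{proof}[Proof of Theorem \ref{thm:hard2}]
\textit{Step 1: The data set.} Put $\delta_0:=1/(28B)$ and $k:=(M+N)^4$, which we may assume to be large. Let
\[
n:=\Big\lfloor\frac k{2+2\delta}\Big\rfloor\,,\qquad q:=\Big\lfloor\frac{\log n}{112\,\delta}\Big\rfloor\,,\qquad D:=\lceil400\log n\rceil\,,\qquad v:=n^{-1/4}\,.
\]
Then $q\ge32$ and
\begin{equation}\label{eq:kn}
2n+2\delta n\le k\le(1+\delta)k\le2n+5\delta n\,.
\end{equation}
Let $\mu$ be the uniform distribution on $\Gamma:=\{1,\dots,q\}^D$. All of the following choices are independent. Draw $z_1,\dots,z_{2n}$ from $\mu$. For $a\le n$, draw $\sigma_a\in\{0,1/M\}^M$ with independent entries that are non-zero with probability $\delta/s$. For $a>n$, draw $\omega_a$ uniformly from $\Omega$ and put $\sigma_a(j):=\one(\omega_a\in F_j)/M$.

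A data point has $D$ geometric coordinates, $M$ set coordinates and two keys. With $\bar a:=a/(3n)$, the data set $X$ consists of the groups
\begin{align*}
&\{(z_a-\one,0,\bar a,-1),\ (z_a+\one,0,\bar a,1),\ (z_a,\sigma_a,\bar a,\bar a)\}\,,&&a\le n\quad\text{(ordinary groups)},\\
&\{(z_a,\sigma_a,-1,\bar a),\ (z_a,\sigma_a,1,\bar a)\}\,,&&a>n\quad\text{(blocking groups)}.
\end{align*}
We call the third point of an ordinary group its \emph{satellite}.

\medskip
\textit{Step 2: Two typical events.} By Hoeffding's inequality, $\|z_a-z_b\|^2<Dq^2/10$ has probability at most $e^{-D/128}\le n^{-3}$ for $a\ne b$. So, with probability $1-o(1)$, any two points of different groups have distance at least $\sqrt D(q/\sqrt{10}-2)\ge\sqrt D\,q/4$.

For a box $Q\subset\Gamma$ let $\partial Q$ be the set of its points that have a grid neighbour in $\Gamma\setminus Q$. For such a box and $J\subset\{1,\dots,M\}$, count the following groups among those with $z_a\in Q$:
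\begin{itemize}
\item[(a)] the ordinary groups with $z_a\in\partial Q$;
\item[(b)] the ordinary groups with $\sigma_a(j)\ne0$ for some $j\in J$;
\item[(c)] the blocking groups with $\omega_a\notin\bigcup_{j\in J}F_j$;
\item[(d)] all ordinary groups.
\end{itemize}
These are at most $4q^{2D}2^M=\exp(O(n^{1/4}))$ binomial variables. By Chernoff's bound, with probability $1-o(1)$ each of them whose mean is at least $\sqrt n$ is at least half its mean. We assume that both events occur.

\medskip
\textit{Step 3: Positive instances.} Test the set coordinates of a cover by $s$ sets one after another, with threshold $0$, always continuing in the lower child. The upper children receive complete blocking groups and satellites, which we separate by the second key. The last lower child contains only points of ordinary groups, which we separate by the first key. After empty leaves are removed, there are $2n+n_1$ leaves, where $n_1$ is the number of satellites sent to an upper child. This number is binomial with mean at most $\delta n$. So, with probability $1-o(1)$, there are at most $k$ leaves by \eqref{eq:kn}. Each leaf meets only one group $a$. Using $(z_a,0,0,0)$ as its centre, we get
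\begin{equation}\label{eq:yes}
\OPT_k(X)\le5n(D+3)\le10nD\,.
\end{equation}

\textit{Step 4: Negative instances.} Let $T$ be any tree. Removing nodes without data points, we may assume that every test has data points on both sides. Call a group \emph{clean} if it is exactly the set of data points in one leaf. We claim that at least $7\delta n$ groups are not clean.

Starting with $(\Gamma,\emptyset)$ at the root, we assign pairs $(Q,J)$ to some of the nodes. A node with a pair is \emph{terminal} if $\mu(Q)\le v$, if $|J|=28s$, if it tests a key, or if it is a leaf. If a non-terminal node tests a geometric coordinate, each child receives $J$ and the corresponding part of $Q$, provided this part is non-empty. If it tests the set coordinate $j$, the lower child receives $(Q,J\cup\{j\})$ and the upper child receives nothing. The boxes of the terminal nodes partition $\Gamma$. Each satisfies $\mu(Q)\ge v/q$, since one test reduces the measure at most by the factor $q$.

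The points of a clean group follow the same branch, and one of them has geometric part $z_a$. By induction, a node with the pair $(Q,J)$ is therefore reached by all clean groups of types (c) and (d). Fix a terminal node and distinguish four cases.

If $\mu(Q)\le v$, no group of type (a) is clean. Indeed, the test at an ancestor that created the relevant face of $Q$ would separate its first two points. If $l_1,\dots,l_D$ are the numbers of grid points along the sides of $Q$, then
\[
\frac{\mu(Q\setminus\partial Q)}{\mu(Q)}\le\prod_{i:\,l_i<q}\Big(1-\frac1{l_i}\Big)\le\exp\Big(-\frac1q\sum_{i=1}^D\log\frac q{l_i}\Big)=\mu(Q)^{1/q}\le e^{-28\delta}\le1-14\delta\,.
\]
So the count (a) has mean at least $14\delta n\mu(Q)$.

If $|J|=28s$, no group of type (b) is clean, since a test at an ancestor would remove its satellite. The count (b) has mean at least $(1-e^{-28\delta})n\mu(Q)\ge14\delta n\mu(Q)$.

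If the node tests the first key, its threshold lies in $[-1,1)$, and no group of type (c) is clean. By \eqref{eq:uncovered}, the count (c) has mean at least $n\mu(Q)/B\ge14\delta n\mu(Q)$.

If the node tests the second key or is a leaf, at most one group of type (d) is clean. The count (d) has mean $n\mu(Q)\ge28\delta n\mu(Q)$.

All these means are at least $14\delta nv/q\ge\delta^2n^{3/4}/\log n\ge\sqrt n$. By Step 2, in each case at least $7\delta n\mu(Q)$ groups with $z_a\in Q$ are not clean. Summation over the terminal nodes proves the claim.

\medskip
\textit{Step 5: The gap.} Let the instance be negative and $|T|\le(1+\delta)k$. Call a leaf mixed if it meets at least two groups, and let $n_2$ be the number of groups that meet a mixed leaf. Each other group has a leaf of its own, and at least two if it is not clean. Hence $|T|\ge(2n-n_2)+(7\delta n-n_2)$, and \eqref{eq:kn} gives $n_2\ge\delta n$. By \eqref{eq:var}, a leaf meeting $j\ge2$ groups costs at least $(j-1)Dq^2/32\ge jDq^2/64$. Thus
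\[
\cost(X,T)\ge\delta nDq^2/64\,.
\]
This is $\delta q^2/640$ times the bound in \eqref{eq:yes}, and $\delta q^2/640>c_0\delta^{-1}\log^2k$ for a suitable $c_0$. The cost of the tree returned by an algorithm as in the theorem would therefore distinguish positive from negative instances with probability at least $2/3-o(1)$.
\end{proof}

\section{Comparison with the price of explainability}\label{sec:comp}

We combine our results with the randomized polynomial-time algorithm of \cite{GPSY}, which turns any $k$ centres into a tree with $k$ leaves whose expected cost is $O(k\log\log k)$ times their cost.

\begin{corollary}\label{cor:final}
Assume that $\mathrm{NP}\not\subset\mathrm{BPP}$, and consider randomized polynomial-time algorithms for explainable $k$-means.
\begin{itemize}
\item[(i)] With $k$ leaves, the ratio $Ck\log\log k$ is achievable for large $k$, and the ratio $k/7$ is not.
\item[(ii)] Let $\delta=\delta(k)$ be as in Theorem \ref{thm:hard2}, with $e^{-\sqrt{\log k}}\le\delta\le\delta_0$ for large $k$. With $(1+\delta)k$ leaves, the ratio $C\delta^{-1}\log^2k$ is achievable for large $k$, and the ratio $c_0\delta^{-1}\log^2k$ is not.
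\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply \cite{GPSY} to the centres from \cite{ANSW} and use Theorem \ref{thm:hard1}. Assertion (ii) follows from Corollary \ref{cor:alg} and Theorem \ref{thm:hard2}, since $\log^2(1/\delta)\le\log k$.
\end{proof}

Both upper bounds hold relative to the unrestricted optimum, whereas both lower bounds hold relative to the best tree. In the worst case, the promise that a good tree exists is thus worth at most a factor $O(\log\log k)$ in (i), and at most a constant factor in (ii). Together with the lower bound in \cite{MS22}, Corollary \ref{cor:alg} also shows that, for small fixed $\delta$, the price of explainability with $(1+\delta)k$ leaves has the exact order $\delta^{-1}\log^2k$.

\begin{remark}
The factor $\log\log k$ left in (i) is the one by which the bounds of \cite{EMN,GJPS} and \cite{GPSY} on the price of explainability differ, and we do not remove it here. Nor do we obtain matching bounds when $\log^2(1/\delta)$ is of larger order than $\log k$, or when $\delta>\delta_0$.
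\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ANSW} Ahmadian, S., Norouzi-Fard, A., Svensson, O.\ and Ward, J.: Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms. Proc.\ FOCS (2017).

\bibitem{BFGLPS} Bandyapadhyay, S., Fomin, F.V., Golovach, P.A., Lochet, W., Purohit, N.\ and Simonov, K.: How to find a good explanation for clustering? Proc.\ AAAI (2022).

\bibitem{CH} Charikar, M.\ and Hu, L.: Near-optimal explainable $k$-means for all dimensions. Proc.\ SODA (2022). arXiv:2106.15566.

\bibitem{DFMR} Dasgupta, S., Frost, N., Moshkovitz, M.\ and Rashtchian, C.: Explainable $k$-means and $k$-medians clustering. Proc.\ ICML (2020). arXiv:2002.12538.

\bibitem{Davis} Davis, M.H.A.: \emph{Markov Models and Optimization}. Chapman \& Hall (1993).

\bibitem{EMN} Esfandiari, H., Mirrokni, V.\ and Narayanan, S.: Almost tight approximation algorithms for explainable clustering. Proc.\ SODA (2022). arXiv:2107.00774.

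\bibitem{Feige} Feige, U.: A threshold of $\ln n$ for approximating set cover. J.\ ACM \textbf{45} (1998), 634--652.

\bibitem{GJPS} Gamlath, B., Jia, X., Polak, A.\ and Svensson, O.: Nearly-tight and oblivious algorithms for explainable clustering. Proc.\ NeurIPS (2021). arXiv:2106.16147.

\bibitem{GST} Georgii, H.-O., Schreiber, T.\ and Th\"ale, C.: Branching random tessellations with interaction: a thermodynamic view. Ann.\ Probab.\ \textbf{43} (2015), 1892--1943.

\bibitem{GPSY} Gupta, A., Pittu, M.R., Svensson, O.\ and Yuan, R.: The price of explainability for clustering. Proc.\ FOCS (2023). arXiv:2304.09743.

\bibitem{HT} Hug, D.\ and Th\"ale, C.: Splitting tessellations in spherical spaces. Electron.\ J.\ Probab.\ \textbf{24} (2019). arXiv:1804.08740.

\bibitem{HR} Hyafil, L.\ and Rivest, R.L.: Constructing optimal binary decision trees is NP-complete. Inform.\ Process.\ Lett.\ \textbf{5} (1976), 15--17.

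\bibitem{Laber} Laber, E.S.: The computational complexity of some explainable clustering problems. Preprint (2022).

\bibitem{MS21} Makarychev, K.\ and Shan, L.: Near-optimal algorithms for explainable $k$-medians and $k$-means. Proc.\ ICML (2021). arXiv:2107.00798.

\bibitem{MS22} Makarychev, K.\ and Shan, L.: Explainable $k$-means: don't be greedy, plant bigger trees! Proc.\ STOC (2022).

\bibitem{NW} Nagel, W.\ and Wei\ss, V.: Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration. Adv.\ in Appl.\ Probab.\ \textbf{37} (2005), 859--883.

\bibitem{RT} Roy, D.M.\ and Teh, Y.W.: The Mondrian process. Proc.\ NIPS (2008).

\bibitem{Trevisan} Trevisan, L.: Non-approximability results for optimization problems on bounded degree instances. Proc.\ STOC (2001), 453--461.

\end{thebibliography}

\end{document}
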